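\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=80pt]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Lv}{\mathcal L}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,d}
\newcommand{\dl}{\,d\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
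\title{Uniqueness Divisors in Fock Spaces of Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove a Jensen--entropy criterion for uniqueness divisors in weighted Fock spaces on $\C^n$. It holds in every dimension, for all exponents $0<p\leq\infty$, and for a class of weights containing all those whose Laplacian is bounded above. The case $n=1$, $p=2$ with Gaussian weight is a theorem of Hou and Yang. The main step is a minorant theorem without loss: the averages of a plurisubharmonic function over balls of a fixed radius dominate the logarithm of the modulus of a nonzero entire function. For $n\geq2$ the radius cannot tend to zero. For sets of arbitrary codimension we obtain a plurisubharmonic criterion in which the classical loss $(1+|z|)^{n+\eps}$ is reduced to $(1+|z|)^{\eps}$.
\end{abstract}
\maketitle

\section*{Introduction}
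Write $\lambda$ for Lebesgue measure. A continuous function $\phi:\C^n\to\R$ and an exponent $0<p\leq\infty$ determine the Fock space
\[
\F^p_\phi=\bigl\{f\in\Hol(\C^n):\norm{fe^{-\phi}}_p<\infty\bigr\},
\]
where $\norm{\cdot}_p$ refers to $L^p(\lambda)$. The Bargmann--Fock space corresponds to $p=2$ and $\phi=|z|^2/2$. An effective divisor $D$ is a uniqueness divisor if no nonzero function in $\F^p_\phi$ vanishes on $D$ with at least the prescribed multiplicities. In the plane, effective divisors are the same as locally finite sequences.

Hou and Yang \cite[Theorem~1.1]{HY} showed that a sequence is a uniqueness sequence for the planar Bargmann--Fock space exactly when a supremum of Jensen potentials, penalized by entropy, is infinite. Exact zero sequences had been described by Hou and Ma \cite{HM}. Khabibullin applied duality with Jensen measures to divisors in $\C^n$ much earlier \cite{Kh,KRK}. Duality produces a plurisubharmonic function, and replacing it by a holomorphic one has so far required a larger weight when $n\geq2$. The best general estimate known to us is that of Baiguskarov and Khabibullin \cite{BK}: for $v$ plurisubharmonic and $\eps>0$ there is an entire $g\not\equiv0$ with
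\begin{equation}\label{eq:old}
\log|g(z)|\leq M_rv(z)+n\log\frac1r+(n+\eps)\log(1+|z|+r),
\end{equation}
where $M_rv(z)$ is the average of $v$ over $B(z,r)$. The same authors removed the additional terms for $n=1$ \cite[Corollary~2]{KB}. The last term in \eqref{eq:old} changes the Fock space, so this estimate does not give an exact criterion.

Theorem~\ref{thm:main} extends the criterion of \cite{HY} to all dimensions, all exponents, and all weights $\phi$ for which $M_r\phi-\phi$ is bounded above for some $r$. It rests on Theorem~\ref{thm:minorant}, which removes the additional terms from \eqref{eq:old} in every dimension when $r$ is fixed. The proof distinguishes two cases according to the Riesz mass of a regularization of $v$ on complex lines. If some direction has finite mass, Berndtsson's theorem on Bergman kernels eliminates a variable. Otherwise, averaging over a suitable ellipsoid creates enough curvature to solve a $\bar\partial$-equation without loss.

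Section~\ref{sec:sharp} shows that multiplicities can be divided out of a uniqueness problem. It also shows that, for $n\geq2$, neither the fixed radius nor the upper bound for the Laplacian can be relaxed in general.

Section~\ref{sec:codim} concerns arbitrary sets, including sequences in $\C^n$. There the literal analogue of the planar criterion is false. We prove a substitute by means of a uniformly local form of the H\"ormander--Bombieri--Skoda theorem. It has an arbitrarily small polynomial loss, which we have not been able to remove.

\section{A variational criterion for uniqueness divisors}\label{sec:general}
\subsection{Notation and statement of the theorem}
Members of $\PSH(\C^n)$ are not identically $-\infty$. For locally integrable $u$, put
\[
M_ru(z)=\frac1{\lambda(B(z,r))}\int_{B(z,r)}u\dl .
\]
A continuous weight $\phi$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
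M_r\phi\leq\phi+C_\phi\quad\text{on }\C^n
\end{equation}
for some $r>0$ and $C_\phi<\infty$. This holds if $\phi\in C^2$ and $\Delta\phi$ is bounded above. It also holds if $\phi$ is uniformly continuous, as for the Bernstein weight $|\im z|$. We do not require $\phi$ to be plurisubharmonic.

Let $D$ be an effective divisor whose support avoids the origin. Since the second Cousin problem is solvable on $\C^n$, there is an entire function $f_D$ with divisor $D$ and $f_D(0)=1$. Set
\[
N_D=\{f\in\F^p_\phi:f/f_D\in\Hol(\C^n)\}.
\]
The test functions are the smooth Jensen densities at the origin,
\[
\J=\Bigl\{\rho\in C_c^\infty(\C^n):\rho\geq0,\ \int\rho\dl=1,\
\int v\rho\dl\geq v(0)\text{ for all }v\in\PSH(\C^n)\Bigr\}.
\]
This class contains all smooth radial probability densities with compact support. For $\rho\in\J$, let
\[
V_\rho(D)=\int\log|f_D|\,\rho\dl,\qquad H(\rho)=\int\rho\log\rho\dl .
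\]
Densities in $\J$ reproduce pluriharmonic functions, so $V_\rho(D)$ does not depend on the choice of $f_D$. With the convention $1/\infty=0$, define
\begin{equation}\label{eq:E}
\E_{p,\phi}(D)=\sup_{\rho\in\J}\Bigl\{V_\rho(D)-\int\phi\rho\dl-\frac1pH(\rho)\Bigr\}.
\end{equation}

\begin{theorem}[General criterion]\label{thm:main}
Let $n\geq1$ and $0<p\leq\infty$, and let $\phi$ be admissible. For every effective divisor $D$ on $\C^n$ avoiding the origin,
\[
N_D=\{0\}\quad\Longleftrightarrow\quad\E_{p,\phi}(D)=+\infty .
\]
\end{theorem}

A divisor through the origin is handled by translating both $D$ and $\phi$. For $n=1$, the class $\J$ is the one used in \cite{HY}, and $V_\rho(D)$ is the sum of the Jensen potential of $\rho$ over $D$ \cite[Lemma~1.2]{HY}. If also $\phi=\frac12|z|^2+\frac12\log\pi$, then $2\E_{2,\phi}$ is the functional of that paper.

As in \cite{HY}, the proof has a duality step and a realization step. The first is Proposition~\ref{prop:duality}. The second is the following theorem, which is new for $n\geq2$.

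\begin{theorem}[Holomorphic minorants]\label{thm:minorant}
For every $v\in\PSH(\C^n)$ and every $r>0$, there is an entire function $g\not\equiv0$ such that
\[
\log|g|\leq M_rv\quad\text{on }\C^n.
\]
\end{theorem}

\subsection{Averages}
If $v\in\PSH(\C^n)$, then $M_rv$ is continuous, plurisubharmonic, and at least $v$. The function $(z,\tau)\mapsto M_{|e^\tau|}v(z)$ is plurisubharmonic, since it is the mean of $v(z+e^\tau y)$ over $|y|<1$. In particular, $M_rv(z)$ is convex and nondecreasing in $\log r$.

Call a measure \emph{polycircular} if, in some orthonormal coordinates, it is invariant under all rotations $z_j\mapsto e^{i\theta_j}z_j$.

\begin{lemma}\label{lem:torus}
There is a constant $b_n$ such that $v*\mu\leq M_{b_nt}v$ for every $v\in\PSH(\C^n)$ and every polycircular probability measure $\mu$ on $\overline{B(0,t)}$.
\end{lemma}
\begin{proof}
Use coordinates adapted to $\mu$, and fix $z$. Let $T(s_1,\ldots,s_n)$ be the mean of $v$ over the torus with center $z$ and radii $e^{s_j}$. This function is convex and nondecreasing in each variable. Monotonicity gives $v*\mu(z)\leq T(\log t,\ldots,\log t)$.

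Let $-\log b_n$ be the mean of $\log|y_1|$ over the unit ball. The number $M_rv(z)$ is the mean of $T(\log|y_1|,\ldots,\log|y_n|)$ over $|y|<r$. By Jensen's inequality it is at least $T(\log(r/b_n),\ldots,\log(r/b_n))$. Take $r=b_nt$.
\end{proof}

The Gaussian case of the next estimate in the plane is \cite[Lemma~1.10]{HY}.

\begin{lemma}\label{lem:avg}
If \eqref{eq:adm} holds, then $\norm{e^{M_ru-\phi}}_p\leq e^{C_\phi}\norm{e^{u-\phi}}_p$ for all $u\in\PSH(\C^n)$.
\end{lemma}
\begin{proof}
We have $M_ru-\phi\leq C_\phi+M_r(u-\phi)$, which settles the case $p=\infty$. For $p<\infty$, Jensen's inequality gives $e^{pM_r(u-\phi)}\leq M_r\bigl(e^{p(u-\phi)}\bigr)$, and $M_r$ preserves integrals.
\end{proof}

\subsection{The plurisubharmonic variational problem}
The following proposition extends \cite[Proposition~1.8]{HY}. We use a separation argument, in the spirit of \cite{Kh,KRK}, because it treats all exponents together.

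\begin{proposition}[Jensen--entropy duality]\label{prop:duality}
For every continuous $\phi$ and every $0<p\leq\infty$,
\begin{equation}\label{eq:duality}
e^{\E_{p,\phi}(D)}=\inf\bigl\{\norm{f_De^{v-\phi}}_p:v\in\PSH(\C^n),\ v(0)=0\bigr\}.
\end{equation}
The infimum is attained when it is finite.
\end{proposition}
\begin{proof}
Put $q=\log|f_D|-\phi$ and $S(\rho)=\int q\rho\dl-H(\rho)/p$, so that $\E:=\E_{p,\phi}(D)=\sup_\J S$. If $v$ is plurisubharmonic with $v(0)=0$ and $\rho\in\J$, then
\[
S(\rho)\leq\int(q+v)\rho\dl-\frac1pH(\rho)\leq\log\norm{e^{q+v}}_p .
\]
For $p<\infty$, the second inequality is Jensen's inequality for the logarithm of $e^{p(q+v)}/\rho$ with respect to $\rho\dl$. For $p=\infty$ it is immediate. Thus the left side of \eqref{eq:duality} is at most the right side.

For the converse, fix a closed ball $K$ centered at the origin. On real functions $h\in C(K)$ define
\[
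L(h)=\log\norm{e^{q+h}}_{L^p(K)}.
\]
This functional is finite, nondecreasing, and convex by H\"older's inequality. It satisfies $L(h+t)=L(h)+t$ for constants $t$, and hence is continuous. Let $\mathcal C$ be the convex cone of restrictions to $K$ of continuous functions $v\in\PSH(\C^n)$ with $v(0)=0$. We claim that
\begin{equation}\label{eq:local}
\inf_{\mathcal C}L\leq\E .
\end{equation}

Let $c\leq\inf_{\mathcal C}L$ be real. The nonempty open convex set $\{L<c\}$ does not meet $\mathcal C$. By the Hahn--Banach theorem, there is a nonzero real measure $\mu$ on $K$ such that $\int v\dd\mu\geq0$ on $\mathcal C$ and $\int h\dd\mu<0$ whenever $L(h)<c$. Since $\{L<c\}$ is stable under subtraction of nonnegative functions, $\mu$ is positive. Normalize it to have mass one. Adding constants to $h$ gives
\begin{equation}\label{eq:sep}
\int h\dd\mu\leq L(h)-c,\qquad h\in C(K).
\end{equation}

Let $\eta$ be a smooth radial probability density supported in $B(0,\eps)$, and put $\rho=\mu*\eta$. For $v\in\PSH(\C^n)$,
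\[
\int v\rho\dl=\int v*\eta\dd\mu\geq v*\eta(0)\geq v(0),
\]
so $\rho\in\J$. For $\delta>0$, take $h=\bigl(p^{-1}\log(\rho+\delta)-q\bigr)*\eta$. Then $\int h\dd\mu\geq-S(\rho)$. Since $\log|f_D|$ is subharmonic, on $K$ we have
\[
q-q*\eta\leq\phi*\eta-\phi\leq\omega(\eps),
\]
where $\omega(\eps)\to0$ as $\eps\to0$. For $p<\infty$, Jensen's inequality now gives $e^{p(q+h)}\leq e^{p\omega(\eps)}(\rho+\delta)*\eta$ on $K$. Hence, for all $p$,
\[
L(h)\leq\omega(\eps)+\frac1p\log\bigl(1+\delta\lambda(K)\bigr).
\]
Insert these bounds in \eqref{eq:sep}, use $S(\rho)\leq\E$, and let $\delta,\eps\to0$. We obtain $c\leq\E$, which proves \eqref{eq:local}.

Suppose that $\E<\infty$. By \eqref{eq:local}, there are $v_j\in\PSH(\C^n)$ with $v_j(0)=0$ and
\[
\norm{e^{q+v_j}}_{L^p(B(0,j))}\leq e^{\E+1/j}.
\]
Jensen's inequality gives $M_1(q+v_j)\leq C$ on $B(0,j-1)$, with $C$ independent of $j$. Therefore $v_j\leq M_1v_j\leq C-M_1q$ there, and the sequence is locally bounded above. As $v_j(0)=0$, a subsequence converges in $L^1_{\mathrm{loc}}$ and almost everywhere to some $v\in\PSH(\C^n)$. We have $M_sv(0)\geq0$ for all $s>0$, so $v(0)\geq0$. By Fatou's lemma, or directly when $p=\infty$, $\norm{e^{q+v}}_p\leq e^\E$. Thus $v-v(0)$ attains the infimum and \eqref{eq:duality} holds.
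\end{proof}

\subsection{Holomorphic minorants}
We need four known results.
\begin{enumerate}
\item[(A)] \emph{Kiselman's minimum principle} \cite{Ki}. Let $I$ be an open interval. If $\Psi(z,\tau)$ is plurisubharmonic on $\C^n\times\{\Ree\tau\in I\}$ and independent of $\im\tau$, then $\inf_\tau\Psi(z,\tau)$ is plurisubharmonic or identically $-\infty$.
\item[(B)] \emph{Berndtsson's theorem} \cite[Theorem~1.1]{Be}. Let $\varphi$ be plurisubharmonic on $\C^{n-1}\times\C$, and let $K_{z'}$ be the Bergman kernel of the entire functions in $L^2(\C,e^{-\varphi(z',\cdot)})$. Then $\log K_{z'}(\zeta,\zeta)$ is plurisubharmonic in $(z',\zeta)$ or identically $-\infty$.
\item[(C)] \emph{The planar dimension formula} \cite[Theorem~2.6]{BLY}. Let $\varphi$ be smooth and subharmonic on $\C$, with $m=\frac1{2\pi}\int\Delta\varphi\dl<\infty$. The dimension of the space of entire functions in $L^2(\C,e^{-\varphi})$ is the number of positive integers less than $m/2$.
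\item[(D)] \emph{H\"ormander's theorem}, in the form \cite[Theorem~5]{GHH}. Let $\varphi\in\PSH(\C^n)$, and suppose that $\varphi-|z|^2$ is plurisubharmonic on an open set $U$. If $\alpha\in L^2(e^{-\varphi})$ is a smooth $\bar\partial$-closed $(0,1)$-form supported in $U$, then $\bar\partial h=\alpha$ has a smooth solution $h\in L^2(e^{-\varphi})$.
\end{enumerate}

Let $w$ be smooth and plurisubharmonic, and let $e$ be a unit vector. Denote by $m_w(z,e)\in[0,\infty]$ the total Riesz mass of $\zeta\mapsto w(z+\zeta e)$, and by $S^e_tw(z)$ the mean of this function over $|\zeta|=t$. The derivative of $S^e_tw(z)$ with respect to $\log t$ increases to $m_w(z,e)$ as $t\to\infty$. We write $\Lv w(z;e)=\sum w_{j\bar k}(z)e_j\bar e_k$ for the Levi form.

\begin{lemma}\label{lem:mass}
Let $w=w_0*\chi$, where $w_0$ is smooth and plurisubharmonic and $\chi$ is a smooth probability density with compact support. If $m_w(0,e)<\infty$, then $\sup_zm_w(z,e)<\infty$.
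\end{lemma}
\begin{proof}
Tonelli's theorem gives $m_w(\cdot,e)=m_{w_0}(\cdot,e)*\chi$. Hence there is $c<\infty$ such that $m_{w_0}(\cdot,e)<c$ on a set of positive measure. On that set the function
\[
\psi(z)=\inf_{t>1}\bigl(S^e_tw_0(z)-c\log t\bigr)
\]
equals $-\infty$. By (A), $\psi\equiv-\infty$. Since $\psi(z)$ is finite whenever $m_{w_0}(z,e)>c$, we have $m_{w_0}(\cdot,e)\leq c$ everywhere. The same bound follows for $w$.
\end{proof}

The next lemma eliminates a direction of finite mass. The idea is to multiply $w$ by a constant which makes the Bergman spaces on the corresponding lines at most one-dimensional.

\begin{lemma}\label{lem:finite}
Let $w$ be smooth and plurisubharmonic on $\C^{n-1}\times\C$, and suppose that $m=\sup_zm_w(z,e_n)<\infty$, where $e_n$ is the last basis vector. For every $t>0$ there are $h\in\PSH(\C^{n-1})$ and $Q\in\Hol(\C^n)$ such that
\begin{equation}\label{eq:finite}
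h(z')+\Ree Q(z',\zeta)\leq\frac1{\pi t^2}\int_{|\xi|<t}w(z',\zeta+\xi)\dl(\xi).
\end{equation}
When $n=1$, $h$ is a real constant.
\end{lemma}
\begin{proof}
Denote the right side of \eqref{eq:finite} by $\widetilde w$. We first construct $\kappa\in\PSH(\C^n)$ with $\kappa\leq\widetilde w$ such that each $\kappa(z',\cdot)$ is harmonic or identically $-\infty$. If $m=0$, take $\kappa=w$.

If $m>0$, put $k=3/m$, and let $X_{z'}$ be the space of entire functions in $L^2(\C,e^{-kw(z',\cdot)})$. By (C), $\dim X_{z'}\leq1$ for every $z'$, with equality for some $z'$. A nonzero $f\in X_{z'}$ has no zeros. Indeed, if $f(a)=0$, then $f(\zeta)/(\zeta-a)$ would be a second, linearly independent element. Consequently, the kernel $K_{z'}(\zeta,\zeta)$ either vanishes for all $\zeta$ or equals $|f(\zeta)|^2$ with $f$ zero-free and of norm one. In the latter case, the submean inequality for $\log|f|$ and Jensen's inequality give
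\[
\log|f(\zeta)|^2\leq k\widetilde w(z',\zeta)
+\log\Bigl(\frac1{\pi t^2}\int_{|\xi-\zeta|<t}|f(\xi)|^2e^{-kw(z',\xi)}\dl(\xi)\Bigr)
\leq k\widetilde w(z',\zeta)-\log(\pi t^2).
\]
By (B), the function $\kappa=k^{-1}\log\bigl(\pi t^2K_{z'}(\zeta,\zeta)\bigr)$ has the required properties.

Fubini's theorem shows that $\partial^2\kappa/\partial\zeta\,\partial\bar\zeta=0$ in the sense of distributions. The complex Hessian of $\kappa$ is positive semidefinite, so the whole corresponding row vanishes. This says that $\partial\kappa/\partial\zeta$ is an entire function on $\C^n$. Choose an entire $Q$ with $\partial Q/\partial\zeta=2\,\partial\kappa/\partial\zeta$. The real plurisubharmonic function $h=\kappa-\Ree Q$ satisfies $\partial h/\partial\zeta=0$, and therefore depends only on $z'$.
\end{proof}

When all directions have infinite mass, we choose linear coordinates in which the curvature is large on average. They come from a minimization over $GL_n(\C)$ of the kind introduced by Kempf and Ness \cite{KN}.

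\begin{lemma}\label{lem:balance}
Let $w$ be smooth and plurisubharmonic, with $m_w(0,e)=\infty$ for every unit vector $e$. For each $N>0$ there is $A\in GL_n(\C)$ such that $W=w\circ A$ satisfies
\[
\Lv(M_2W)(x;e)\geq N,\qquad |x|\leq1,\quad|e|=1 .
\]
\end{lemma}
\begin{proof}
Put $N'=2\cdot4^nN$, and consider on $GL_n(\C)$ the function
\[
\Phi(A)=M_1(w\circ A)(0)-N'\log|\det A| .
\]
The derivatives of $S^e_tw(0)$ with respect to $\log t$ are continuous in $e$ and increase to infinity with $t$. By compactness of the unit sphere, they do so uniformly in $e$. Since also $S^e_tw(0)\geq w(0)$, there is $C$ such that
\[
S^e_tw(0)\geq(nN'+1)\log t-C,\qquad t>0,\quad|e|=1.
\]
By the singular value decomposition, $M_1(w\circ A)(0)$ is the mean of $w(\sum a_jx_jf_j)$ over $|x|<1$, where $(f_j)$ is an orthonormal basis and $a_1=\norm A$. The submean inequality in $x_2,\ldots,x_n$ bounds this from below by the mean of $S^{f_1}_{a_1|x_1|}w(0)$. As $|\det A|\leq\norm A^n$, we get
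\[
\Phi(A)\geq\log\norm A-C'.
\]
We also have $\Phi(A)\geq w(0)-N'\log|\det A|$. Thus the sublevel sets of $\Phi$ are compact in $GL_n(\C)$, and $\Phi$ has a minimizer $A$. Put $W=w\circ A$ and $B=B(0,1)$.

Fix a unit vector $e$, and let $Ex=\langle x,e\rangle e$. Differentiating $\Phi(A(I+sE))$ at $s=0$ gives
\[
N'=\frac2{\lambda(B)}\Ree\int_B\langle x,e\rangle\sum_je_j\frac{\partial W}{\partial x_j}\dl
=\frac2{\lambda(B)}\int_B\Lv W(x;e)(1-|x|^2)\dl .
\]
The second equality is an integration by parts, based on
\[
\langle x,e\rangle=-\sum_k\bar e_k\frac{\partial}{\partial\bar x_k}(1-|x|^2).
\]
Hence the mean of $\Lv W(\cdot;e)$ over $B$ is at least $4^nN$. For $|x|\leq1$, the ball $B(x,2)$ contains $B$ and has volume $4^n\lambda(B)$. Since $\Lv W\geq0$, the assertion follows.
\end{proof}

The ellipsoid $A(B)$ may be very large. We return to a small scale, without losing the curvature near the origin, by Kiselman's device of taking a Legendre transform in the radius.

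\begin{lemma}\label{lem:infinite}
Under the hypotheses of Lemma~\ref{lem:balance}, for every $t>0$ there is an entire function $g\not\equiv0$ with
\[
\int_{\C^n}|g|^2e^{-2M_tw}\dl<\infty .
\]
\end{lemma}
\begin{proof}
Choose $\eta\in C_c^\infty(B(0,1))$ with $0\leq\eta\leq1$ and $\eta=1$ near the origin. Put $\theta(x)=n\eta(x)\log|x|\leq0$, and fix $N$ so large that $\theta+(N-1)|x|^2$ is plurisubharmonic. Let $A$ and $W$ be given by Lemma~\ref{lem:balance} for this $N$.

Choose $0<\delta<2$ with $b_n\delta\norm A\leq t$. Let $c$ be the maximum over $|x|\leq1$ of the derivative of $M_sW(x)$ with respect to $\log s$ at $s=2$. Define
\[
\psi(x)=\inf_{\delta<s<2}\Bigl(M_sW(x)+c\log\frac2s\Bigr).
\]
Since $c\geq0$, we have $\psi\geq W$, and $\psi$ is plurisubharmonic by (A). For $|x|\leq1$, convexity in $\log s$ shows that the expression in parentheses is nonincreasing on $(\delta,2)$. Therefore
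\[
\psi=M_2W\quad\text{on }B(0,1).
\]
Normalized Lebesgue measure on the ellipsoid $A(B(0,\delta))$ is polycircular. Letting $s\downarrow\delta$ and using Lemma~\ref{lem:torus}, we obtain
\begin{equation}\label{eq:psi}
\psi\leq M_\delta W+c\log\frac2\delta\leq(M_tw)\circ A+c\log\frac2\delta\quad\text{on }\C^n.
\end{equation}

The function $\psi+\theta$ is plurisubharmonic on $\C^n$, and $\psi+\theta-|x|^2$ is plurisubharmonic on $B(0,1)$. The form $\bar\partial\eta$ has compact support in $B(0,1)\setminus\{0\}$. By (D), there is a smooth $h$ with
\[
\bar\partial h=\bar\partial\eta,\qquad\int|h|^2e^{-2\psi-2\theta}\dl<\infty .
\]
Near the origin $e^{-2\theta}=|x|^{-2n}$, which forces $h(0)=0$. Thus $G=\eta-h$ is entire and $G(0)=1$. Since $\theta\leq0$, we have $G\in L^2(e^{-2\psi})$. By \eqref{eq:psi}, we may take $g=G\circ A^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minorant}]
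We use induction on $n$, starting from the trivial case $n=0$. Put $t=r/(4b_n)$. Let $\chi$ be a smooth radial probability density supported in $B(0,t)$, and set $w=v*\chi*\chi$. By Lemma~\ref{lem:torus}, it suffices to find an entire $g\not\equiv0$ with
\begin{equation}\label{eq:goal}
\log|g|\leq v*\mu+C
\end{equation}
for some polycircular probability measure $\mu$ on $\overline{B(0,4t)}$. The constant is then removed by multiplying $g$ by $e^{-C}$.

Suppose first that $m_w(0,e)=\infty$ for every $e$, and take $g$ from Lemma~\ref{lem:infinite}. The submean inequality and Jensen's inequality give
\[
\log|g|\leq M_tM_tw+\tfrac12\log M_t\bigl(|g|^2e^{-2M_tw}\bigr)\leq M_tM_tw+C.
\]
This is \eqref{eq:goal} with a radial $\mu$.

Otherwise, after a unitary change of coordinates, $m_w(0,e_n)<\infty$. Lemmas~\ref{lem:mass} and~\ref{lem:finite} provide $h$ and $Q$ satisfying \eqref{eq:finite}. Let $M'_t$ denote the ball average in the variable $z'\in\C^{n-1}$. By the induction hypothesis, there is an entire $g_0\not\equiv0$ on $\C^{n-1}$ with $\log|g_0|\leq M_t'h$. Put $g=g_0(z')e^{Q(z',\zeta)}$. Since $\Ree Q$ is pluriharmonic,
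\[
\log|g|\leq M'_t(h+\Ree Q).
\]
By \eqref{eq:finite}, the right side is at most the mean of $w$ over $B(z',t)\times\{|\xi-\zeta|<t\}$. This again has the form \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the general criterion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r$ as in \eqref{eq:adm}. Suppose that $f=f_Dg$ is a nonzero element of $N_D$. The function $v=M_r\log|g|$ is plurisubharmonic and finite, even if $g(0)=0$. Moreover,
\[
\log|f_D|+v\leq M_r\log|f| .
\]
Lemma~\ref{lem:avg} gives $\norm{f_De^{v-\phi}}_p<\infty$. Proposition~\ref{prop:duality}, applied to $v-v(0)$, shows that $\E_{p,\phi}(D)<\infty$.

Now assume that $\E_{p,\phi}(D)<\infty$. By Proposition~\ref{prop:duality}, there is $v\in\PSH(\C^n)$ such that $u=\log|f_D|+v$ satisfies $e^{u-\phi}\in L^p$. Take $g$ from Theorem~\ref{thm:minorant}. Then
\[
\log|f_Dg|\leq M_r\log|f_D|+M_rv=M_ru .
\]
By Lemma~\ref{lem:avg}, $f_Dg$ is a nonzero element of $N_D$.
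\end{proof}

\section{Fractional multiplicities and sharpness}\label{sec:sharp}
\subsection{Combinations of divisors}
The expression in \eqref{eq:E} is linear in $(D,\phi,1/p)$. This allows us to form real combinations of divisors.

\begin{corollary}\label{cor:combine}
Let $\theta_1,\ldots,\theta_k>0$, and suppose that the effective divisors $D,D_j$, the admissible weights $\phi,\phi_j$, and the exponents $p,p_j$ satisfy
\[
D\leq\sum_j\theta_jD_j,\qquad\phi=\sum_j\theta_j\phi_j,\qquad\frac1p=\sum_j\frac{\theta_j}{p_j}.
\]
If $D$ is a uniqueness divisor for $\F^p_\phi$, then some $D_j$ is a uniqueness divisor for $\F^{p_j}_{\phi_j}$. In particular, for every positive integer $m$, the divisor $D$ is a uniqueness divisor for $\F^p_\phi$ if and only if $mD$ is one for $\F^{p/m}_{m\phi}$.
\end{corollary}
\begin{proof}
Translate so that all the divisors avoid the origin. The function $\sum\theta_j\log|f_{D_j}|-\log|f_D|$ extends to a plurisubharmonic function that vanishes at zero. Hence $V_\rho(D)\leq\sum\theta_jV_\rho(D_j)$ for $\rho\in\J$, and
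\[
\E_{p,\phi}(D)\leq\sum_j\theta_j\E_{p_j,\phi_j}(D_j).
\]
Apply Theorem~\ref{thm:main}. The last assertion is the case $k=1$, with $\theta_1=1/m$ and with $\theta_1=m$.
\end{proof}

\subsection{The radius and the weight}
In the plane, the radius in Theorem~\ref{thm:minorant} may be replaced by any negative power of $1+|z|$ \cite[Corollary~2]{KB}. No decay at all is possible in several variables.

For a square lattice $\Gamma\subset\C$ with fundamental area $a$, we use the modified Weierstrass sigma function. It is entire and satisfies
\begin{equation}\label{eq:sigma}
|\sigma_\Gamma(\zeta)|\asymp\dist(\zeta,\Gamma)\,e^{\pi|\zeta|^2/(2a)};
\end{equation}
see \cite[proof of Proposition~2.6]{HY} and rescale.

\begin{proposition}\label{prop:sharp}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] Theorem~\ref{thm:minorant} fails if $r$ is replaced by any bounded positive function $r(z)$ that tends to zero at infinity.
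\item[(ii)] Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There are a smooth plurisubharmonic weight $\phi$ with $\Delta\phi\leq C\omega(|z|)$ and a uniqueness divisor $D$ for $\F^\infty_\phi$ such that $\E_{\infty,\phi}(D)<\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Take $v=\frac12\log|z_1|$. An entire minorant would satisfy $|g(z)|\leq(|z_1|+r(z))^{1/2}$. Such a function is constant by Liouville's theorem, and it tends to zero along $\{z_1=0\}$. So $g\equiv0$.

(ii) Choose a smooth function $\beta\geq0$ on $\C$ that tends to infinity so slowly that $e^{2\beta(\zeta)}\leq\omega(|\zeta|)$, $|\nabla\beta|\leq1$, and $|\Delta\beta|\leq1$. Put
\[
\phi(z)=\tfrac12|z_2|^2+\tfrac14\log\bigl(|1-z_1|^2+e^{-2\beta(z_2)}\bigr).
\]
Then $e^{4\phi}$ is the sum of the exponentials of the plurisubharmonic functions $2|z_2|^2+2\log|1-z_1|$ and $2|z_2|^2-2\beta(z_2)$. Hence $\phi$ is plurisubharmonic. Direct differentiation gives $\Delta\phi\leq Ce^{2\beta(z_2)}$.

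Let $\Gamma$ be a square lattice of area $\pi$, fix $b\notin\Gamma$, and let $D$ be the divisor of
\[
f_D(z)=e^{-\bar bz_2}\sigma_\Gamma(z_2+b)/\sigma_\Gamma(b).
\]
By \eqref{eq:sigma}, $|f_D(z)|\asymp\dist(z_2+b,\Gamma)e^{|z_2|^2/2}$. Thus $f_De^{v-\phi}$ is bounded for $v=\frac12\log|1-z_1|$, and Proposition~\ref{prop:duality} gives $\E_{\infty,\phi}(D)<\infty$. On the other hand, if $f_Dg\in\F^\infty_\phi$ with $g$ entire, then
\[
|g(z)|\leq C\bigl(|1-z_1|+e^{-\beta(z_2)}\bigr)^{1/2}
\]
whenever $\dist(z_2+b,\Gamma)\geq1/4$. The maximum principle in $z_2$ and the bound on $\nabla\beta$ extend this estimate to all $z$. As in (i), it follows that $g\equiv0$.
\end{proof}

\section{Sets of higher codimension}\label{sec:codim}
\subsection{A uniformly local estimate}
Fix $u\in\PSH(\C^n)$. For $s\geq0$, let
\[
\N_s=\Bigl\{g\in\Hol(\C^n):\int|g|^2e^{-2u}(1+|z|)^{-2s}\dl<\infty\Bigr\}.
\]
The H\"ormander--Bombieri--Skoda theorem \cite{Sk} states that $\N_s\neq\{0\}$ for $s>n$. It yields the following estimate with $2n+\eps$ in place of $\eps$.

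\begin{theorem}[Uniformly local estimate]\label{thm:local}
For every $u\in\PSH(\C^n)$ and $\eps>0$, there is an entire function $g\not\equiv0$ such that
\[
\int_{B(a,1)}|g|^2e^{-2u}\dl\leq(1+|a|)^\eps,\qquad a\in\C^n.
\]
\end{theorem}

We take $g$ of nearly least growth and show that it cannot concentrate on a small ball. The use of an auxiliary variable to parametrize shrinking balls follows Berndtsson and Lempert \cite{BL}. The choice of an element of extremal growth was suggested by the Frobenius argument for Demailly's inequality in \cite{HS}.

We need the Ohsawa--Takegoshi theorem \cite{OT}, in the form \cite[Theorem~1]{Bl}. Let $\Omega\subset\C^n\times\{|\tau|<1\}$ be pseudoconvex, and let $\varphi$ be plurisubharmonic on $\Omega$. Then every holomorphic function in $L^2(e^{-\varphi})$ on a slice $\Omega\cap\{\tau=\tau_0\}$ extends holomorphically to $\Omega$, and the weighted norm increases by at most an absolute constant factor.

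\begin{lemma}[Schwarz lemma]\label{lem:schwarz}
Suppose that $s>0$ and $\N_s=\{0\}$. Then, for $a\in\C^n$, $R\geq2$, and $f\in\Hol(B(a,R))$,
\[
\int_{B(a,1)}|f|^2e^{-2u}\dl\leq C_nR^{-2s}\int_{B(a,R)}|f|^2e^{-2u}\dl .
\]
\end{lemma}
\begin{proof}
Denote the last integral by $I$, and assume that it is finite. Necessarily $s\leq n$. Write $s=k+\theta$, where $k\geq0$ is an integer and $0<\theta\leq1$. Put
\[
\Omega=\{(z,\tau):|\tau|<d(z)\},\qquad d(z)=\frac1{\max\{1,|z-a|\}},
\]
and $\varphi=2u(z)+(2-2\theta)\log|\tau|$. The domain $\Omega$ is pseudoconvex, and $\varphi$ is plurisubharmonic. The slice $\tau=1/R$ is $B(a,R)$. Extend $f$ from this slice to a function $F$ on $\Omega$ with
\[
\int_\Omega|F|^2e^{-\varphi}\dl\leq CR^{2-2\theta}I .
\]
Since $\Omega$ contains $\C^n\times\{0\}$, the coefficients in the expansion $F=\sum_{j\geq0}F_j(z)\tau^j$ are entire. Parseval's identity in $\tau$ gives
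\begin{equation}\label{eq:parseval}
\sum_{j\geq0}\frac\pi{j+\theta}\int_{\C^n}|F_j|^2e^{-2u}d^{\,2(j+\theta)}\dl\leq CR^{2-2\theta}I .
\end{equation}
Hence $F_j\in\N_{j+\theta}$. For $j\leq k$ this space is contained in $\N_s$, so $F_j=0$.

On $B(a,1)$ we have $d=1$ and $f=\sum_{j>k}F_jR^{-j}$. The Cauchy--Schwarz inequality gives
\[
|f|^2\leq\sum_{j>k}(j+\theta)R^{-2j}\sum_{j>k}\frac{|F_j|^2}{j+\theta}
\leq C_nR^{-2k-2}\sum_{j>k}\frac{|F_j|^2}{j+\theta}.
\]
Integrate against $e^{-2u}$ over $B(a,1)$ and use \eqref{eq:parseval}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $s_*=\inf\{s\geq0:\N_s\neq\{0\}\}\leq n$ and $\delta=\eps/4$. Choose a nonzero $g\in\N_{s_*+\delta}$. For $a\in\C^n$ and $R=2+|a|$,
\[
\int_{B(a,R)}|g|^2e^{-2u}\dl\leq CR^{2s_*+2\delta},
\]
with $C$ independent of $a$. If $s_*\leq\delta$, the right side is at most $CR^{\eps}$. If $s_*>\delta$, Lemma~\ref{lem:schwarz} with $s=s_*-\delta$ bounds the integral over $B(a,1)$ by $C'R^{4\delta}=C'R^\eps$. In either case, a small multiple of $g$ has the required property.
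\end{proof}

\subsection{Arbitrary sets}
For $\eps>0$, put $\phi_\eps=\phi+\eps\log(1+|z|)$.

\begin{theorem}[Arbitrary codimension]\label{thm:sets}
Let $\phi$ be admissible, $0<p\leq\infty$, and $S\subset\C^n$. Consider the following condition.
\begin{enumerate}
\item[$(*)$] There is $u\in\PSH(\C^n)$ such that $e^{u-\phi}\in L^p$ and $e^{-2u}$ is not integrable in any neighborhood of any point of $S$.
\end{enumerate}
If a nonzero function in $\F^p_\phi$ vanishes on $S$, then $(*)$ holds. If $(*)$ holds, then for every $\eps>0$ a nonzero function in $\F^p_{\phi_\eps}$ vanishes on $S$. This function can be chosen to have order at least $m$ at each point where the Lelong number of $u$ is at least $m+n-1$, for all integers $m\geq1$.
\end{theorem}
\begin{proof}
For the first assertion take $u=\log|f|$, where $f$ is the given function. For the second, take $g$ from Theorem~\ref{thm:local} and $r$ from \eqref{eq:adm}. Covering $B(z,r)$ by a fixed number of unit balls, we obtain
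\[
\log|g(z)|\leq M_ru(z)+\tfrac12\log M_r\bigl(|g|^2e^{-2u}\bigr)(z)
\leq M_ru(z)+\eps\log(1+|z|)+C.
\]
Thus $g\in\F^p_{\phi_\eps}$ by Lemma~\ref{lem:avg}. Local integrability of $|g|^2e^{-2u}$ forces $g=0$ on $S$. Finally, if $u\leq(m+n-1)\log|z-a|+O(1)$ near $a$, then $|g|^2|z-a|^{-2(m+n-1)}$ is integrable there. So $g$ has order at least $m$ at $a$.
\end{proof}

For simple zeros, the required Lelong number $n$ cannot be lowered. Indeed, let $0<\nu<n$ and $\phi=|z|^2/2$, and take a square lattice $\Gamma$ whose area $a$ satisfies $\nu\pi/n<a<\pi$. The function
\[
u(z)=\frac\nu n\sum_{j=1}^n\log|\sigma_\Gamma(z_j)|
\]
has Lelong number $\nu$ at every point of $\Gamma^n$, and $e^{u-\phi}\in L^p$ by \eqref{eq:sigma}. However, every $f\in\F^p_{\phi_\eps}$ satisfies $|f|\leq C_\alpha e^{\alpha|z|^2/2}$ for all $\alpha>1$. Since $a<\pi$, Jensen's formula in one variable at a time shows that $f|_{\Gamma^n}=0$ implies $f\equiv0$. Taking $\nu=1$, we see that for sequences in $\C^n$, $n\geq2$, the planar relaxation of zeros to logarithmic poles of the same order does not characterize uniqueness.

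\subsection{The homogeneous case}
For homogeneous $u$, Theorem~\ref{thm:local} gives an analytic proof of the inequality conjectured by Demailly and recently established by H\`a and Sivakumar \cite{HS}. We include it to indicate the strength of the theorem.

\begin{corollary}[H\`a--Sivakumar]\label{cor:demailly}
Let $Z\subset\mathbb P^N(\C)$ be finite and nonempty, and let $\alpha_m$ be the least degree of a nonzero form vanishing to order at least $m$ on $Z$. Then
\[
\frac{\alpha_k}k\geq\frac{\alpha_m+N-1}{m+N-1},\qquad k,m\geq1 .
\]
\end{corollary}
\begin{proof}
Let $P$ be a form realizing $\alpha_k$. Put $\nu=m+N-1$ and $\gamma=\nu\alpha_k/k$, and let $u=(\nu/k)\log|P|$ on $\C^{N+1}$. For each line $\ell$ over a point of $Z$, homogeneity gives
\[
e^{u(z)}\leq C|z|^{\gamma-\nu}\dist(z,\ell)^\nu .
\]
Take $g$ from Theorem~\ref{thm:local}. The submean inequality shows that $g$ is a polynomial and that $|g|\leq C(1+|z|)^{\gamma-\nu+\eps}$ within distance one of each $\ell$. Since $\ell$ has codimension $N$, local integrability of $|g|^2e^{-2u}$ makes $g$ vanish to order at least $m$ along $\ell$. The same is true of its top homogeneous part $G$.

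Let $d=\deg G$, and let $j\geq m$ be the least order of $G$ on $Z$, attained along $\ell$. Some derivative of $g$ of order $j$ restricts to a polynomial of degree exactly $d-j$ on $\ell$. Cauchy's estimate gives $d-j\leq\gamma-\nu+\eps$. A nonzero derivative of $G$ of order $j-m$ vanishes to order at least $m$ on $Z$. Hence
\[
\alpha_m\leq d-j+m\leq\gamma-N+1+\eps .
\]
Let $\eps\to0$.
\end{proof}

\begin{remark}
The criterion for divisors in Theorem~\ref{thm:main} is exact, whereas Theorem~\ref{thm:sets} is not. If Theorem~\ref{thm:local} held with $\eps=0$, then $(*)$ would characterize all sets of nonuniqueness for $\F^p_\phi$. The constant in Lemma~\ref{lem:schwarz} does not depend on $s$. So the proof does give $\eps=0$ when some nonzero entire $g$ satisfies
\[
\int_{B(0,R)}|g|^2e^{-2u}\dl=O(R^{2s_*}).
\]
Such a function need not exist, and we have neither a proof nor a counterexample for the general endpoint statement.
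\end{remark}

\end{document}
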